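\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\can}{\C_{\rm an}}
\newcommand{\Vm}{V_{\rm mat}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{obs}[thm]{Observation}

\title[Exact analytic version of Hilbert's $17$-th problem]
{An exact analytic version of Hilbert's $17$-th problem\\
in type II$_1$ von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 46L10; Secondary: 13J30, 46K05}

\begin{document}

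\begin{abstract}
Let $V$ be the algebra of entire series in non-commuting selfadjoint variables $Y_1,\ldots,Y_n$. R\u adulescu showed that a selfadjoint $p\in V$ with nonnegative trace on all type II$_1$ von Neumann algebras is, modulo commutators, a weak limit of sums of squares.

We replace the limit by an identity. If the trace of $p$ is everywhere positive, then $p=\sum_{j\ge0}g_j^*g_j+\sum_{i=1}^n[Y_i,h_i]$ with $g_j,h_i\in V$, where the $g_j$ tend to zero as fast as we please. Nonnegativity of the trace is equivalent to one such identity for $1+t^2p$, with $t$ a central variable. The identity for $p$ itself can fail for nonnegative traces exactly when $n\ge2$. The theorem allows arbitrary constraints, with no boundedness assumption, and holds in every unital Fr\'echet $*$-algebra. As a corollary, we characterize the trace inequalities valid for matrices of all sizes by sums of squares in a larger algebra of entire functions.
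\end{abstract}

\maketitle

\section{Introduction}

In his work on the Connes embedding conjecture (\cite{Co}), R\u adulescu obtained the following result (\cite{Ra}, Theorem 1.1):
\vskip4pt

{\it A selfadjoint non-commutative entire series whose trace is nonnegative on all selfadjoint tuples in type {\rm II}$_1$ von Neumann algebras is, up to cyclic equivalence, a weak limit of sums of squares.}
\vskip4pt

If the variables are bounded in advance, no limit is needed. Klep and Schweighofer (\cite{KS}) proved that if a polynomial $p$ has nonnegative trace on selfadjoint contractions in II$_1$ factors, then for each $\varepsilon>0$ the polynomial $p+\varepsilon$ is a sum of commutators and of terms $g^*g$ and $g^*(1-Y_i^2)g$. See \cite{Ha} for an earlier related result and \cite{Oz} for general archimedean algebras.

Without a bound on the variables, the best results known to us are those of Klep, Scheiderer and Vol\v ci\v c (\cite{KSV}, Theorem B), and they are again approximation theorems. A real symmetric polynomial with nonnegative trace lies in the closure of a cone of sums of squares and commutators of rational functions. It also becomes a sum of squares and commutators of polynomials once $\varepsilon\sum_i\sum_{k\le r}Y_i^{2k}/k!$ is added, for some $r=r(\varepsilon)$. Mehta, Slofstra and Zhao (\cite{MSZ}) showed that, in sufficiently many variables, an exact finite representation by rational functions need not exist.

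In this paper we obtain exact representations, with no bound on the variables and no denominators. They are valid for all entire series. The sums of squares are infinite, but converge as rapidly as we wish.

For a word $I=(i_1,\ldots,i_s)$ in the letters $1,\ldots,n$, put $Y_I=Y_{i_1}\cdots Y_{i_s}$ and $|I|=s$. As in \cite{Ra}, we work in the algebra
\[
V=\can[Y_1,\ldots,Y_n]=\Big\{a=\sum_Ia_IY_I \Bigm| \|a\|_R=\sum_I|a_I|R^{|I|}<\infty\ \text{ for all }R>0\Big\},
\]
with complex coefficients and the involution fixing each $Y_i$. Let $V_t$ be the analogous algebra with an additional central selfadjoint variable $t$. It consists of the series $\sum_{m\ge0}t^ma_m$, $a_m\in V$, for which all the norms $\sum_mR^m\|a_m\|_R$ are finite.

A \emph{tracial tuple} $(M,\tau,X)$ consists of a separable type II$_1$ von Neumann algebra $M$, a faithful normal tracial state $\tau$, and selfadjoint elements $X_1,\ldots,X_n$ of $M$. Throughout the paper, $(\lambda_j)_{j\ge0}$ is an arbitrary sequence of numbers $\lambda_j\ge1$, fixed in advance. It prescribes the rate of convergence.

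\begin{thm}\label{main}
Let $p=p^*\in V$.

{\rm (A)} If $\tau(p(X))>0$ for every tracial tuple, then there are $g_j,h_i\in V$ such that
\begin{equation}\label{rep}
p=\sum_{j=0}^\infty g_j^*g_j+\sum_{i=1}^n[Y_i,h_i],
\qquad \sum_{j=0}^\infty\lambda_j\|g_j\|_R<\infty\quad\text{for all }R>0.
\end{equation}

{\rm (B)} The following are equivalent:
\begin{itemize}
\item[(a)] $\tau(p(X))\ge0$ for every tracial tuple;
\item[(b)] for every $\varepsilon>0$, the series $p+\varepsilon$ has a representation \eqref{rep};
\item[(c)] $1+t^2p$ has a representation \eqref{rep} with $g_j,h_i\in V_t$.
\end{itemize}
\end{thm}

Condition (a) is the hypothesis of \cite{Ra}, and the conclusion of \cite{Ra} follows from (b) by letting $\varepsilon\to0$. No uniform lower bound is assumed in (A). Hence the constant $\varepsilon$ in (b) may be replaced by a perturbation that decays at infinity, such as $\varepsilon\exp(-\sum_iY_i^2)$. For $\lambda_j=j!$, the function $G(z)=\sum_jz^jg_j$ is entire in $z$, and the sum of squares in \eqref{rep} is the mean of the single square $G(z)^*G(z)$ over $|z|=1$.

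Part (A) is a special case of the following equivalence, in which the set of constraints is arbitrary.

\begin{thm}\label{constr}
Let $p=p^*\in V$, and let $\cQ$ be a set of selfadjoint elements of $V$ with $1\in\cQ$. The following are equivalent:
\begin{itemize}
\item[(i)] $\tau(p(X))>0$ for every tracial tuple such that $q(X)\ge0$ for all $q\in\cQ$;
\item[(ii)] there are $q_j\in\cQ$ and $g_j,h_i\in V$ such that the elements $q_jg_j$ generate a dense two-sided ideal of $V$, the sum $\sum_j\lambda_j(1+\|q_j\|_R)\|g_j\|_R$ is finite for all $R>0$, and
\[
p=\sum_{j=0}^\infty g_j^*q_jg_j+\sum_{i=1}^n[Y_i,h_i].
\]
\end{itemize}
\end{thm}

The Connes conjecture is false (\cite{JNVWY}), so by Corollary 1.2 of \cite{Ra} the squares in $V$ do not account for all matrix trace inequalities. They do after $V$ is enlarged. Let $\Vm$ be the completion of the algebra of non-commutative polynomials for the seminorms
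\[
\|a\|_{(k)}=\sup\{\|a(X)\|\mid X\in M_k(\C)^n,\ \|X_i\|\le k\},\qquad k\ge1.
\]
Its elements define entire functions on $M_k(\C)^n$ for each $k$, with no bound uniform in $k$. Every series in $V$ defines an element of $\Vm$.

\begin{cor}\label{mat}
Let $p=p^*\in\Vm$. Then $\tr p(X)\ge0$ for all selfadjoint matrices $X_1,\ldots,X_n$ of every size if and only if the following holds. For each $\varepsilon>0$ there are $g_j\in\Vm$, with $\sum_j\lambda_j\|g_j\|_{(k)}<\infty$ for all $k$, such that $p+\varepsilon-\sum_jg_j^*g_j$ lies in the closed span of the commutators in $\Vm$.
\end{cor}

For example, the quartic of Wang and Zhi (\cite{WZ}) has normalized trace at least $3/4$ on selfadjoint matrices, and trace $-1$ at a tuple in a group von Neumann algebra. Modulo the closed span of commutators, it is therefore a convergent sum of squares in $\Vm$, but not in $V$.

The strict inequality in Theorem \ref{main}(A) cannot be relaxed.

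\begin{prop}\label{sharp}
For every $n\ge2$ there is a selfadjoint polynomial $p$ with $\tau(p(X))\ge0$ for all tracial tuples which is not of the form $\sum_jg_j^*g_j+\sum_i[Y_i,h_i]$, with $g_j,h_i\in V$ and the first sum convergent in $V$. For $n=1$, every selfadjoint $p\in V$ with nonnegative trace is a single square $g^*g$.
\end{prop}

We do not know whether finitely many squares suffice in Theorem \ref{main}(A). Section 5 contains what we can prove about this question.

To prove the theorems, we first represent $p$ in the completion of $V$ for each norm $\|\cdot\|_R$. This is the usual separation argument, as in \cite{KS} and \cite{Oz}. The representations for different $R$ are unrelated, and the problem is to make them converge. We construct a group of transformations with entire coefficients which preserves $\sum g_j^*g_j$ modulo commutators, and which moves the representation for one radius arbitrarily close to the one for a smaller radius (Lemma \ref{move}). The Mittag-Leffler procedure then gives a limit. That procedure is classical for Fr\'echet algebras (\cite{Ar}), and the idea of approximating along a path in a group comes from Grauert's work on the Oka principle (\cite{Gr}). For commuting real analytic functions, a strict Positivstellensatz without compactness was proved in \cite{AAB}, and infinite sums of squares are studied in \cite{ABF}.

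\section{Properties of the algebra $\can[Y_1,\ldots,Y_n]$ and of its completions}

By a \emph{Fr\'echet $*$-algebra} we mean a unital complex $*$-algebra $\cA$ which is Hausdorff and complete for an increasing sequence of seminorms $\|\cdot\|_k$, $k\ge1$, satisfying
\[
\|ab\|_k\le\|a\|_k\|b\|_k,\qquad\|a^*\|_k=\|a\|_k,\qquad\|1\|_k=1.
\]
The algebras $V$ (see \cite{Ra}, Proposition 2.1), $V_t$ and $\Vm$ are examples. Let $A_k$ be the Banach $*$-algebra obtained from $(\cA,\|\cdot\|_k)$ by separation and completion. There are natural contractive homomorphisms $A_{k+1}\to A_k$, and $\cA$ is the projective limit of the $A_k$ (\cite{Mi}). We use the same letter for an element and for its images under the natural maps. For an algebra $A$, we write $[A,A]$ for the linear span of the commutators.

Let $\cQ\ni1$ be a set of selfadjoint elements of $\cA$. A \emph{$\cQ$-trace} is a continuous linear functional $\tau$ on $\cA$ such that
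\[
\tau(1)=1,\qquad\tau(ab)=\tau(ba),\qquad\tau(a^*qa)\ge0\qquad(a,b\in\cA,\ q\in\cQ).
\]
For $\cQ=\{1\}$ these are the continuous tracial states.

The first lemma shows that cyclic equivalence in $V$ involves no limit.

\begin{lem}\label{comm}
If $r$ is in the closure of $[V,V]$, then $r=\sum_{i=1}^n[Y_i,h_i]$ with $h_i\in V$. The same statement holds for $V_t$.
\end{lem}

\begin{proof}
Divide the words into classes under cyclic rotation, and let $\rho(I)$ be a fixed representative of the class of $I$. The sum of the coefficients over one class is a continuous functional which vanishes on commutators. It therefore vanishes on $r$, so
\[
r=\sum_Ir_I\,(Y_I-Y_{\rho(I)}).
\]
Moving one letter at a time, we write $Y_I-Y_{\rho(I)}$ as a sum of at most $|I|$ terms $[Y_i,Y_J]$ with $|J|=|I|-1$. Collecting terms gives series $h_i$ with $r=\sum_i[Y_i,h_i]$ and
\[
\sum_i\|h_i\|_R\le\sum_I|r_I|\,|I|\,R^{|I|-1}\le\|r\|_{2R}\qquad(R\ge1).
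\]
For $V_t$, apply this construction and estimate to the coefficient of each power of $t$.
\end{proof}

We recall the GNS construction. A $\cQ$-trace $\tau$ on $\cA$ extends by continuity to a positive functional on some $A_k$. Hence there is a contractive $*$-representation $\pi$ of $A_k$, with a cyclic unit vector $\Omega$, such that $\tau(a)=(\pi(a)\Omega,\Omega)$. The inequalities $\tau(a^*qa)\ge0$ give $\pi(q)\ge0$ for $q\in\cQ$. The next lemma is the known solution of the bounded tracial moment problem (\cite{Ha}, \cite{Ra}).

\begin{lem}\label{gns}
The $\cQ$-traces on $V$ are the functionals $a\mapsto\tau(a(X))$, where $(M,\tau,X)$ is a tracial tuple with $q(X)\ge0$ for all $q\in\cQ$.
\end{lem}

\begin{proof}
These functionals are clearly $\cQ$-traces. Conversely, take $\pi,\Omega$ as above and put $X_i=\pi(Y_i)$. By continuity, $\pi(a)=a(X)$ for $a\in V$. The vector $\Omega$ is a cyclic trace vector for $M_0=\pi(V)''$, so it is separating and defines a faithful normal trace on $M_0$. Take for $M$ the tensor product of $M_0$ with the hyperfinite II$_1$ factor.
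\end{proof}

We next represent a strictly positive element in each completion separately.

\begin{lem}\label{local}
Let $\cA$ be a Fr\'echet $*$-algebra, and let $p=p^*\in\cA$ satisfy $\tau(p)>0$ for every $\cQ$-trace $\tau$. Fix $k$. For every sufficiently small $c>0$ there are finitely many $f_j\in A_k$ and $q_j\in\cQ$ such that
\[
p-c^2-\sum_jf_j^*q_jf_j\in[A_k,A_k].
\]
\end{lem}

\begin{proof}
In the real Banach space of selfadjoint elements of $A_k$, let $K$ be the convex cone generated by the elements $f^*qf$, with $f\in A_k$ and $q\in\cQ$, and by the selfadjoint elements of $[A_k,A_k]$. If $a=a^*$ and $\|a\|_k<1$, the binomial series gives a selfadjoint square root of $1+a$. So $1$ is an interior point of $K$. It suffices to show that $p$ is one as well.

If it is not, the Hahn--Banach theorem gives a nonzero continuous real functional $\varphi$ with $\varphi\ge0$ on $K$ and $\varphi(p)\le0$. Since $1$ is an interior point, $\varphi(1)>0$, and we may assume $\varphi(1)=1$. Extend $\varphi$ complex linearly to $A_k$. The space $[A_k,A_k]$ is spanned by its selfadjoint elements, and these form a real subspace contained in $K$. Hence $\varphi$ vanishes on $[A_k,A_k]$. Thus $\varphi$ induces a $\cQ$-trace on $\cA$ with $\varphi(p)\le0$, a contradiction.
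\end{proof}

\section{Sums of squares in a Fr\'echet $*$-algebra}

Let $\cA$ be a Fr\'echet $*$-algebra, and fix selfadjoint elements $(q_j)_{j\ge0}$ of $\cA$ with $q_0=q_1=1$. Let $E_m$ be the Banach space of sequences $x=(x_j)_{j\ge0}$ in $A_m$ such that
\[
|x|_m=\sum_j\lambda_j(1+\|q_j\|_m)\|x_j\|_m<\infty.
\]
The natural maps $E_{m+1}\to E_m$ are contractive. Let $e_j$ be the sequence with $1$ in position $j$ and $0$ elsewhere, and write $xa=(x_ja)_j$ for $a\in A_m$. Put
\[
\langle x,y\rangle=\sum_jx_j^*q_jy_j\in A_m.
\]
Then $\langle x,y\rangle^*=\langle y,x\rangle$ and $\|\langle x,y\rangle\|_m\le|x|_m|y|_m$. For a closed two-sided ideal $\cJ$ of $A_m$, we also consider the closed subspace
\[
E_m(\cJ)=\{x\in E_m\mid q_jx_j\in\cJ\text{ for all }j\}.
\]

Let $\cG$ be the set of families $U$ of bounded invertible linear operators, one on each $E_m$, which commute with the maps $E_{m+1}\to E_m$ and satisfy, for every $m$,
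\begin{itemize}
\item[(G1)] $\langle Ux,Ux\rangle-\langle x,x\rangle\in\overline{[A_m,A_m]}$ for all $x\in E_m$;
\item[(G2)] $UE_m(\cJ)=E_m(\cJ)$ for all closed two-sided ideals $\cJ$ of $A_m$.
\end{itemize}
This is a group under composition. We write $\|U\|_m$ for the norm of $U$ on $E_m$.

The following lemma is the main step. Its data lie in one completion $A_k$, while the transformation it produces is defined on every $E_m$.

\begin{lem}\label{move}
Let $0<c\le c'$, and let $u,v\in E_k$ have disjoint finite supports contained in $\{2,3,\ldots\}$. Suppose that
\[
\big(c'^2+\langle v,v\rangle\big)-\big(c^2+\langle u,u\rangle\big)\in[A_k,A_k].
\]
Then $c'e_0+v$ is in the closure in $E_k$ of the orbit $\cG(ce_0+u)$.
\end{lem}

\begin{proof}
The real rotations of the coordinates $0$ and $1$ belong to $\cG$, and one of them takes $ce_0+\sqrt{c'^2-c^2}\,e_1+v$ to $c'e_0+v$. The closure of an orbit is invariant under $\cG$. So, replacing $v$ by $v+\sqrt{c'^2-c^2}\,e_1$, we may assume that $c'=c$ and that $u,v$ have disjoint finite supports in $\{1,2,\ldots\}$. The hypothesis becomes
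\begin{equation}\label{defect}
d:=\langle v,v\rangle-\langle u,u\rangle=\sum_{l=1}^L[a_l,b_l],\qquad a_l,b_l\in A_k.
\end{equation}

For a finitely supported $w\in E_m$ and for $a,b\in A_m$, define bounded operators on $E_m$ by
\[
B_wx=wx_0-e_0\langle w,x\rangle,\qquad
S_{a,b}\,x=e_0\big([a,bx_0]-b^*[a^*,x_0]\big).
\]
The element $\langle x,B_wx\rangle=\langle x,w\rangle x_0-x_0^*\langle w,x\rangle$ is skew-adjoint. Also
\[
\langle x,S_{a,b}x\rangle=x_0^*abx_0-x_0^*bx_0a-x_0^*b^*a^*x_0+x_0^*b^*x_0a^*.
\]
Adding the adjoints, we get
\begin{equation}\label{skew}
\begin{aligned}
\langle x,B_wx\rangle+\langle B_wx,x\rangle&=0,\\
\langle x,S_{a,b}x\rangle+\langle S_{a,b}x,x\rangle&=[a,x_0^*bx_0]+[x_0^*b^*x_0,a^*].
\end{aligned}
\end{equation}
If $x\in E_m(\cJ)$, then $x_0$ and $\langle w,x\rangle$ lie in $\cJ$. Hence both operators preserve $E_m(\cJ)$.

For $0\le\theta\le\pi/2$, put $w(\theta)=-u\sin\theta+v\cos\theta$ and define on $E_k$
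\begin{equation}\label{gen}
D(\theta)=\frac1c\,B_{w(\theta)}+\frac{\sin\theta\cos\theta}{c^2}\sum_{l=1}^LS_{a_l,b_l}.
\end{equation}
Consider the path $x(\theta)=ce_0+u\cos\theta+v\sin\theta$. As $e_0,u,v$ have disjoint supports, $\langle w(\theta),x(\theta)\rangle=\sin\theta\cos\theta\;d$. Therefore, by \eqref{defect},
\[
B_{w(\theta)}x(\theta)=c\,w(\theta)-\sin\theta\cos\theta\;e_0d,\qquad
\sum_lS_{a_l,b_l}\,x(\theta)=c\,e_0d.
\]
It follows that $D(\theta)x(\theta)=w(\theta)=x'(\theta)$. Let $T(\theta)$ be the solution of the linear equation $T'=DT$, $T(0)=1$, in the bounded operators on $E_k$. By uniqueness of solutions,
\begin{equation}\label{end}
T(\pi/2)(ce_0+u)=ce_0+v.
\end{equation}

Formula \eqref{gen} involves finitely many elements of $A_k$, namely the $a_l$, the $b_l$, and the nonzero entries of $u$ and $v$. Replace each of them by a nearby element of $\cA$. The same formula then defines operators $\widetilde D(\theta)$ on every $E_m$. They are norm continuous in $\theta$ and commute with the maps $E_{m+1}\to E_m$.

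Let $\widetilde T'=\widetilde D\widetilde T$, $\widetilde T(0)=1$, on each $E_m$. The operator $\widetilde T(\theta)$ is invertible, its inverse $Z$ being the solution of $Z'=-Z\widetilde D$, $Z(0)=1$. Both are norm convergent series of iterated integrals of $\widetilde D$. So both commute with the maps $E_{m+1}\to E_m$ and preserve each $E_m(\cJ)$, which gives (G2).

The identities \eqref{skew} hold for all $w,a,b$, whether or not \eqref{defect} is satisfied. Hence, for $x\in E_m$ and $y=\widetilde T(\theta)x$,
\[
\frac{d}{d\theta}\langle y,y\rangle=\langle\widetilde Dy,y\rangle+\langle y,\widetilde Dy\rangle\in[A_m,A_m].
\]
Integration gives (G1). Thus $\widetilde T(\pi/2)\in\cG$.

As the approximations improve, $\widetilde D(\theta)\to D(\theta)$ in operator norm on $E_k$, uniformly in $\theta$. Consequently $\widetilde T(\pi/2)\to T(\pi/2)$ on $E_k$, and the lemma follows from \eqref{end}.
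\end{proof}

\begin{thm}\label{frechet}
Let $\cA$ be a Fr\'echet $*$-algebra, let $\cQ\ni1$ be a set of selfadjoint elements of $\cA$, and let $p=p^*\in\cA$. The following are equivalent:
\begin{itemize}
\item[(i)] $\tau(p)>0$ for every $\cQ$-trace $\tau$;
\item[(ii)] there are $q_j\in\cQ$ and $g_j\in\cA$ such that the elements $q_jg_j$ generate a dense two-sided ideal, the sum $\sum_j\lambda_j(1+\|q_j\|_k)\|g_j\|_k$ is finite for all $k$, and
\[
p-\sum_{j=0}^\infty g_j^*q_jg_j\in\overline{[\cA,\cA]}.
\]
\end{itemize}
\end{thm}

\begin{proof}
Assume (ii), and let $\tau$ be a $\cQ$-trace. Then $\tau(p)=\sum_j\tau(g_j^*q_jg_j)\ge0$. Suppose that $\tau(p)=0$. The Cauchy--Schwarz inequality for the form $(a,b)\mapsto\tau(a^*q_jb)$ gives $\tau(aq_jg_j)=0$ for all $a$ and $j$. Being a trace, $\tau$ then vanishes on the ideal generated by the $q_jg_j$. This ideal is dense, which contradicts $\tau(1)=1$.

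Now assume (i). Apply Lemma \ref{local} for $k=1,2,\ldots$, with constants $c_1\ge c_2\ge\cdots>0$. Index the terms of the $k$-th representation by a nonempty finite set $F_k$, adding a zero term if necessary, in such a way that the $F_k$ partition $\{2,3,\ldots\}$. Together with $q_0=q_1=1$, this fixes the sequence $(q_j)$, and with it the spaces $E_m$ and the group $\cG$. The vectors
\[
\xi_k=c_ke_0+\sum_{j\in F_k}e_jf_j\in E_k
\]
satisfy $p-\langle\xi_k,\xi_k\rangle\in[A_k,A_k]$. The image of $\xi_{k+1}$ in $E_k$ satisfies the same relation. By Lemma \ref{move}, $\xi_k$ is in the closure of $\cG\xi_{k+1}$ in $E_k$.

We choose $W_k\in\cG$ and $\delta_k>0$ inductively, starting with $W_1=1$ and $\delta_0=1$. Given $W_k$, take $\delta_k$ with
\[
\delta_k\le\delta_{k-1}/2,\qquad 2\delta_k\|W_k^{-1}\|_k<c_k.
\]
Then take $U_k\in\cG$ with $|U_k\xi_{k+1}-\xi_k|_k\le\delta_k/\|W_k\|_k$, and put $W_{k+1}=W_kU_k$. We obtain
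\[
|W_{k+1}\xi_{k+1}-W_k\xi_k|_k\le\delta_k.
\]
For each $m$, the sequence $(W_k\xi_k)_{k\ge m}$ is therefore Cauchy in $E_m$. Its limits for the various $m$ are compatible. Since $\cA$ is the projective limit of the $A_m$, they come from one sequence $g=(g_j)$ in $\cA$, and
\begin{equation}\label{close}
|g|_m<\infty,\qquad|g-W_m\xi_m|_m\le2\delta_m\qquad\text{for all }m.
\end{equation}

By (G1), $p-\langle W_k\xi_k,W_k\xi_k\rangle$ lies in $\overline{[A_m,A_m]}$ for all $k\ge m$. Hence so does $p-\langle g,g\rangle$. The image of $[\cA,\cA]$ is dense in $[A_m,A_m]$, and $m$ is arbitrary, so $p-\langle g,g\rangle\in\overline{[\cA,\cA]}$.

It remains to prove the statement about the ideal. Let $\cJ$ be the closed two-sided ideal of $A_m$ generated by the $q_jg_j$. Then $g\in E_m(\cJ)$, so by (G2) the coordinate $(W_m^{-1}g)_0$ belongs to $\cJ$. By \eqref{close},
\[
\|(W_m^{-1}g)_0-c_m\|_m\le|W_m^{-1}g-\xi_m|_m<c_m.
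\]
This coordinate is thus invertible, and $\cJ=A_m$. As this holds for all $m$, the ideal of $\cA$ generated by the $q_jg_j$ is dense.
\end{proof}

\section{Trace inequalities for variables in a type II$_1$ von Neumann algebra or in a matrix algebra}

We can now deduce the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{constr}]
Apply Theorem \ref{frechet} to $\cA=V$. Lemma \ref{gns} identifies the two conditions (i), and Lemma \ref{comm} identifies the two conditions (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (A) follows from Theorem \ref{constr} with $\cQ=\{1\}$.

In part (B), assume (a) and let $\sigma$ be a continuous tracial state on $V_t$. Since $t$ is central and selfadjoint, $a\mapsto\sigma(t^2a)$ is a continuous positive tracial functional on $V$. By the Cauchy--Schwarz inequality, it is either zero or a positive multiple of a tracial state. Lemma \ref{gns} and (a) give $\sigma(t^2p)\ge0$, so $\sigma(1+t^2p)\ge1$. Theorem \ref{frechet} and Lemma \ref{comm}, applied to $V_t$, now give (c).

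To pass from (c) to (b), substitute $t=\varepsilon^{-1/2}$ and multiply by $\varepsilon$. Finally, (b) gives $\tau(p(X))\ge-\varepsilon$ for all $\varepsilon>0$, which is (a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{mat}]
Sufficiency follows by taking matrix traces. For necessity, by Theorem \ref{frechet} it is enough to show that $\tau(p)\ge0$ for every continuous tracial state $\tau$ on $\Vm$.

Let $\pi$ be the GNS representation of $\tau$, defined on some completion $A_k$, and let $B$ be the norm closure of $\pi(A_k)$. Then $\tau$ comes from a tracial state of the $C^*$-algebra $B$. By the Krein--Milman theorem, it suffices to show that $\sigma(\pi(p))\ge0$ for each extreme tracial state $\sigma$ of $B$. The GNS representation of such a $\sigma$ generates a finite factor $N$.

By the Amitsur--Levitzki theorem (\cite{AL}), the standard identity of degree $2k$ holds in $M_k(\C)$ and fails in $M_{k+1}(\C)$. It holds in $A_k$, by the definition of $\|\cdot\|_{(k)}$, and hence in $B$. Being multilinear, it passes to $N$ by separate weak continuity. So $N$ contains no copy of $M_{k+1}(\C)$, and $N\cong M_l(\C)$ with $l\le k$.

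Let $X_i\in M_l(\C)$ be the image of $Y_i$. The continuous functionals $\sigma\circ\pi$ and $a\mapsto\tr a(X)$, with $\tr$ normalized, agree on polynomials and therefore on $\Vm$. Thus $\sigma(\pi(p))=\tr p(X)\ge0$.
\end{proof}

\section{Strict positivity and the number of squares}

The counterexample in Proposition \ref{sharp} is a lift of Motzkin's form (\cite{Mo}) to two non-commuting variables. Other lifts have been used to rule out squares of polynomials; see \cite{KS} and \cite{KSV}.

\begin{proof}[Proof of Proposition \ref{sharp}]
Put
\[
m(A,B,C)=AB^4A+BA^4B+C^6-3\,CBA^2BC.
\]
Let $A,B,C$ be selfadjoint in a tracial von Neumann algebra, and let $T=AB$. Then $TT^*T=(AB^2)(A^2B)$. H\"older's inequality gives
\[
2\tau(|T|^3)=2\|TT^*T\|_{L^1}\le2\|AB^2\|_{L^2}\|A^2B\|_{L^2}\le\tau(AB^4A+BA^4B).
\]
By H\"older's inequality and the inequality of the means,
\[
3\tau(CT^*TC)\le3\,\tau(|T|^3)^{2/3}\,\tau(C^6)^{1/3}\le2\tau(|T|^3)+\tau(C^6).
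\]
Hence $\tau(m(A,B,C))\ge0$.

Let $\ell_0,\ldots,\ell_3$ be real polynomials with $\ell_a(b)=\delta_{ab}$ for $a,b\in\{0,1,2,3\}$, and put $L_a=\ell_a(Y_1)$. Define the selfadjoint polynomials
\[
P_a=L_0Y_2L_aY_2L_aY_2L_0\quad(a=1,2,3),\qquad p=m(P_1,P_2,P_3).
\]
Then $p$ has nonnegative trace on all tracial tuples.

For $x\in\C^3$, consider the $4\times4$ matrices
\[
X_1=\diag(0,1,2,3),\qquad X_2=\sum_{a=1}^3(e_{0a}+e_{a0}+x_ae_{aa}),\qquad X_i=0\quad(i>2),
\]
where the $e_{ab}$ are matrix units. We have $P_a(X)=x_ae_{00}$, so
\[
\Tr p(X)=\mu(x):=x_1^2x_2^4+x_1^4x_2^2+x_3^6-3x_1^2x_2^2x_3^2.
\]
Suppose that $p=\sum_jg_j^*g_j+\sum_i[Y_i,h_i]$ in $V$. Write each entry of each $g_j(X)$ as $f+\mathrm i\tilde f$, where $f$ and $\tilde f$ are entire functions of $x$ with real Taylor coefficients. Taking traces gives $\mu=\sum_\nu f_\nu^2$, with $f_\nu$ of this kind. When the terms are grouped according to $j$, the sum converges locally uniformly on $\C^3$.

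On $\R^3$ we have $f_\nu^2\le\mu$. So $f_\nu$ vanishes to order at least three at $0$, and its cubic part $\gamma_\nu$ satisfies $\gamma_\nu^2\le\mu$. Comparing Taylor terms of degree six gives $\mu=\sum_\nu\gamma_\nu^2$. The inequality $\gamma_\nu^2\le\mu$ places the Newton polytope of $\gamma_\nu$ inside one half of that of $\mu$. Thus $\gamma_\nu$ is a combination of
\[
x_1x_2^2,\qquad x_1^2x_2,\qquad x_3^3,\qquad x_1x_2x_3.
\]
The coefficient of $x_1^2x_2^2x_3^2$ in each $\gamma_\nu^2$ is then nonnegative. In $\mu$ it is $-3$, a contradiction.

Now let $n=1$ and $p\ne0$. Then $p$ is an entire function, nonnegative on $\R$. Its real zeros have even order and the others occur in conjugate pairs. By the Weierstrass theorem there is an entire $f$ such that $p/(f^*f)$ is entire and has no zeros. This quotient is positive on $\R$, so it equals $e^h$ with $h=h^*$ entire. Take $g=fe^{h/2}$.
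\end{proof}

We end with the number of squares in the strictly positive case. Whether it can be taken finite in $V$ remains open. The question reduces to a bound in the Banach completions.

\begin{obs}
Let $\cQ=\{1\}$, and suppose that the sums in Lemma \ref{local} can be taken with at most $N$ terms, for all $k$ and all sufficiently small $c$. Then $2N+2$ squares suffice in Theorem \ref{frechet}.
\end{obs}

\begin{proof}
All the $q_j$ equal $1$, and the construction only requires $F_k\cap F_{k+1}=\emptyset$. Use one block of $N$ indices for all odd $k$ and another for all even $k$. The transformations built in Lemma \ref{move} then preserve the sequences supported on these two blocks and on $\{0,1\}$.
\end{proof}

\begin{obs}
If $1+\sum_iY_i^2-\sum_{j=1}^Ng_j^*g_j\in\overline{[V,V]}$, then $N\ge n/2$. Consequently, finite sums do not suffice in the generality of Theorem \ref{frechet}, even for $\cQ=\{1\}$.
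\end{obs}

\begin{proof}
Write $g_j=a_j+\mathrm ib_j$ with $a_j,b_j$ selfadjoint. Evaluate at the scalar points $z=2\mathrm is$, where $s$ is in the unit sphere of $\R^n$. We get $\sum_j(a_j(z)^2+b_j(z)^2)=-3$. So the imaginary parts of the $a_j(z)$ and $b_j(z)$ define a continuous map $S^{n-1}\to\R^{2N}$ without zeros. This map is odd, because $\bar z=-z$. The Borsuk--Ulam theorem gives $2N\ge n$.

For the second statement, take the product of the algebras $\can[Y_1,\ldots,Y_n]$ over all $n$, and the element whose $n$-th component is $1+\sum_{i\le n}Y_i^2$.
\end{proof}

Our method also applies to operator positivity. There infinitely many squares are needed already in two variables.

\begin{prop}
Let $p=p^*\in V$, and suppose that $p(X)$ is positive and invertible for every tuple $X$ of bounded selfadjoint operators. Then $p=\sum_jg_j^*g_j$, with $g_j\in V$ and $\sum_j\lambda_j\|g_j\|_R<\infty$ for all $R$. If $n\ge2$, there is such a $p$ which is not a finite sum of squares in $V$.
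\end{prop}

\begin{proof}
By the GNS construction, every continuous state on $V$ is strictly positive on $p$. Repeat the proofs of Lemma \ref{local}, Lemma \ref{move} and the implication (i)$\Rightarrow$(ii) of Theorem \ref{frechet}, with states in place of traces and $\{0\}$ in place of each space of commutators. In \eqref{defect} we now have $d=0$, so we omit the operators $S_{a_l,b_l}$. By the first identity in \eqref{skew}, the form $\langle x,x\rangle$ is then preserved exactly. This proves the first statement.

For the second, let $\phi_j(s)=\frac{\sin\pi(s-j)}{\pi(s-j)}$ and $b_j=\phi_0(Y_1)Y_2\phi_j(Y_1)$. Put
\[
p=1+\sum_{j\ge1}\eta_j\,b_j^*b_j\in V,\qquad\eta_j=2^{-j}(1+\|b_j\|_j)^{-2}.
\]
Then $p(X)\ge1$ for selfadjoint $X$. Suppose that $p=\sum_{l=1}^Ng_l^*g_l$. On $\C^{N+1}$, and for $r>0$, take
\[
\Gamma=\diag(-1,1,\ldots,1),\qquad X_1=\diag(0,1,\ldots,N),\qquad X_2=r\sum_{j=1}^N(e_{0j}-e_{j0}),
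\]
and $X_i=0$ for $i>2$. Since $\Gamma X_i^*\Gamma=X_i$, we have $a^*(X)=\Gamma a(X)^*\Gamma$ for all $a\in V$. Also $b_j(X)=re_{0j}$ for $1\le j\le N$, and $b_j(X)=0$ for $j>N$. Hence
\[
\sum_{l=1}^Ng_l(X)^*\,\Gamma\,g_l(X)=\Gamma p(X)=\diag(-1,\ 1-r^2\eta_1,\ \ldots,\ 1-r^2\eta_N).
\]
For large $r$ the right side is negative definite. But there is a nonzero $\zeta\in\C^{N+1}$ such that the $0$-th coordinates of the $N$ vectors $g_l(X)\zeta$ all vanish. The quadratic form of the left side is nonnegative at $\zeta$, a contradiction.
\end{proof}

\end{document}
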